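\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Probe Complexity of $\eps$-Convex Pareto Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a minimization problem with $d$ objectives whose values lie in $[2^{-b},2^b]$, an $\eps$-convex Pareto set is a set of solutions whose convex hull dominates every solution within a factor $1+\eps$. We study how many calls to a weighted-sum oracle are needed to find such a set, relative to the size of the smallest one. Let $L=b+\log(1/\eps)$. Daskalakis, Diakonikolas, and Yannakakis showed that for $d=2$ the Chord algorithm has ratio $\Theta(L/\log L)$ and every algorithm has ratio $\Omega(\log L)$. They left open what can be achieved with more objectives. We give a Las Vegas algorithm for $d=3$ with ratio $O(\log^3 L)$, without relaxing $\eps$. For $d\ge4$ we show that every algorithm has ratio $\Omega(1/\sqrt\eps)$. Thus the best ratio is polynomial in $\log\log(1/\eps)$ for up to three objectives, and polynomial in $1/\eps$ from four objectives on.
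\end{abstract}

\section{Introduction}

Many optimization problems have several competing objectives, such as the cost, delay, and risk of a route. The trade-off surface is usually too large to list and is not given explicitly. What one has is a routine that optimizes a weighted sum of the objectives, and each call to it may be expensive. Often a handful of solutions describe the surface well, and one would then like to find such a description with a handful of calls.

\paragraph{$\eps$-convex Pareto sets.}
Let $Y\subseteq[2^{-b},2^b]^d$ be the compact set of objective vectors of the solutions. A finite set $I\subseteq Y$ is an \emph{$\eps$-convex Pareto set}~\cite{DY08} if for every $y\in Y$ some convex combination of $I$ is coordinatewise at most $(1+\eps)y$. For a nonzero weight vector $x\ge0$, let
$$
w(x)=\min_{y\in Y}\langle x,y\rangle,\qquad U_I(x)=\min_{y\in I}\langle x,y\rangle .
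$$
By the separation theorem, the condition on $I$ is equivalent to $U_I\le(1+\eps)w$. These sets are therefore the multiobjective counterpart of $\eps$-kernels~\cite{AHV04}. Let $\kappa=\kappa(Y,\eps)$ be the size of the smallest one. We assume $\eps\in(0,1]$ and $b\ge10$, and set $L=b+\log(1/\eps)$.

An algorithm knows $b$ and $\eps$ and sees $Y$ only through \emph{probes}. A probe at $x$ returns an arbitrary $y\in Y$ that minimizes $\langle x,y\rangle$. The algorithm must always output an $\eps$-convex Pareto set. Its \emph{ratio} is the supremum, over $Y$, of its expected number of probes divided by $\kappa$.

For fixed $d$, a grid of $(b/\eps)^{O(1)}$ weights always suffices~\cite{DY08}. Adaptive methods with worst-case guarantees are also known~\cite{HRT,Rot92}, and the exact problem admits output-sensitive algorithms~\cite{BM15,DEY86}. None of these bounds is in terms of $\kappa$. Daskalakis, Diakonikolas, and Yannakakis~\cite{DDY16} studied the ratio for $d=2$. They proved that the Chord algorithm has ratio $\Theta(L/\log L)$ and that every algorithm has ratio $\Omega(\log L)$. They asked for the best possible ratio, and for what happens with three or more objectives.

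\paragraph{Three objectives.}
We know of no earlier bound on the ratio for $d=3$ beyond those implied by worst-case probe counts. Two difficulties arise that are absent for $d=2$. First, a probe no longer splits the problem into independent parts. Second, we cannot leave room for error by aiming at $\eps/2$. In their study of the stability of $\eps$-kernels, Agarwal, Phillips, and Yu~\cite{APY10} showed that halving the error increases the optimal size by a constant factor in $\R^2$ and by a factor $O(\log(1/\eps))$ in $\R^3$, and they noted that a logarithmic loss can occur. In Section~\ref{sec:upper} we prove the following.

\begin{theorem}\label{thm:upper}
For $d=3$, a Las Vegas algorithm computes an $\eps$-convex Pareto set with $O(\kappa\log^3L)$ probes in expectation. For $d=2$, a deterministic algorithm does so with $O(\kappa\log L)$ probes.
\end{theorem}

The ratio for three objectives is thus much smaller than that of the Chord algorithm for two.\footnote{We recall that an optimal algorithm for $d=2$ was announced in an unpublished manuscript of Diakonikolas and Yannakakis, which we have not seen. That case is a by-product here, and we claim no priority for it.}

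The key idea comes from~\cite{APY10}. To refine a coarse approximation, they place on each face a grid that becomes exponentially finer toward the boundary, and they divide the remaining error into a constant number of layers. An edge then needs $O(1)$ points, and a triangle needs $O(1)$ points per grid line. We use grids and layers of this kind, but search them by bisection and enter only the parts that can be charged to an optimal solution. As in their dynamic algorithm, we compose several modules, each working on a small summary produced by the previous one.

\paragraph{More objectives.}
In Section~\ref{sec:lower} we show that Theorem~\ref{thm:upper} does not extend to $d=4$. We also check that the lower bound of~\cite{DDY16} holds for randomized algorithms.

\begin{theorem}\label{thm:lower}
For $d\ge4$, every Las Vegas algorithm has ratio $\Omega(1/\sqrt\eps)$. For $d\ge2$, every Las Vegas algorithm has ratio $\Omega(\log L)$.
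\end{theorem}

\section{Upper Bounds}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. We begin with a procedure that finds weight vectors of large error at constant amortized cost, and with two procedures for segments. These settle the case $d=2$. We then give a module that takes roughly the square root of the ratio between the current error and $\eps$, and a module that reduces the error by a constant factor and can reach exactly $\eps$. Finally we combine them. No module needs to know $\kappa$.

\paragraph{Errors and reference cells.}
Let $d=3$. In this section we write $\eps$ for $\ln(1+\eps)$, which changes $L$ by $O(1)$. Weight vectors, taken up to scaling, form a triangle $D$. Segments and convex sets in $D$ correspond to convex cones. We regard each solution as a linear function $h$ of the weights, and write $h_x$ for the one returned by a probe at $x$. The function $w$ is concave and homogeneous, $h_x(x)=w(x)$, and $w\le h\le4^bw$ for all $h\in Y$.

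The \emph{error} of $I$ at $x$ is $\ln(U_I(x)/w(x))$. Our goal is error at most $\eps$ everywhere. The \emph{diagram} of $I$ is the subdivision of $D$ into the convex two-dimensional faces on which $U_I$ is linear. It has size $O(|I|)$. We say that $h$ \emph{covers} $X$ within $\theta$ if $h\le e^\theta w$ on $X$, and that $X$ is \emph{$\theta$-flat} if some $h\in Y$ does so. The set of points that $h$ covers within $\theta$ is convex.

We always scale the corners $v_1,v_2,v_3$ of a (possibly degenerate) triangle so that $w(v_i)=1$. Its \emph{center} is $v_1+v_2+v_3$. In a $\theta$-flat triangle,
\begin{equation}\label{eq:flat}
\textstyle\sum_i\mu_i\ \le\ w\bigl(\sum_i\mu_iv_i\bigr)\ \le\ e^\theta\sum_i\mu_i\qquad(\mu_i\ge0).
\end{equation}
Hence, if the triangle is $\eps$-flat and $y=\sum_i\mu_iv_i$ with $\sum_i\mu_i=1$, then
\begin{equation}\label{eq:deep}
\mu_i\,(h_y(v_i)-1)\le e^\eps-1\qquad\text{for each } i,
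\end{equation}
because these three terms are nonnegative and add up to $w(y)-1$. We often use the inequality $1+j(e^\theta-1)\le e^{j\theta}$ for $j\ge1$.

For the analysis, fix an optimal solution and triangulate its diagram. We call the resulting $O(\kappa)$ closed triangles \emph{reference cells}. Each reference cell $c$ is covered within $\eps$ by some $\ell_c\in Y$. For the algorithm's current set $I$, define
$$
Z_c(\theta)=\{x\in D: U_I(x)>e^\theta\ell_c(x)\}.
$$
These sets have the following properties.
\begin{itemize}
\item[(Z1)] $Z_c(\theta)$ is convex and open relative to $D$. It shrinks when $I$ or $\theta$ grows.
\item[(Z2)] Every point of $Z_c(\theta)$ has error greater than $\theta$. Every point of $c$ with error greater than $\theta+\eps$ lies in $Z_c(\theta)$.
\item[(Z3)] If $D$ is subdivided into closed convex regions and the error is at most $\theta$ on all interior edges, then $Z_c(\theta)$ meets at most one region.
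\end{itemize}
Here (Z1) holds because $U_I$ is concave, (Z2) holds because $\ell_c\ge w$ on $D$ and $\ell_c\le e^\eps w$ on $c$, and (Z3) follows from the other two.

\begin{lemma}\label{lem:center}
(a) If $h$ covers the center of an $\eps$-flat triangle within $\theta$, then it covers the triangle within $3(\theta+\eps)$.

(b) Given $I$ with error at most $E$ everywhere, where $E\ge\eps$, we can find without probing a subset $J$ of size $O(\kappa)$ with error at most $7E$ everywhere.
\end{lemma}

\begin{proof}
(a) The values $h(v_i)$ are at least $1$, and by~\eqref{eq:flat} their sum is at most $3e^{\theta+\eps}$. So each is at most $1+3(e^{\theta+\eps}-1)\le e^{3(\theta+\eps)}$.

(b) Take a smallest $J\subseteq I$ with $U_J\le e^{6E}U_I$. By (a), the functions of $I$ that are lowest at the centers of the reference cells form a candidate of size $O(\kappa)$.
\end{proof}

\paragraph{Finding violations.}
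Let $W$ be a family of closed convex polygons or segments in $D$, each with $O(1)$ vertices. They may overlap. Given a threshold $\theta$, a \emph{violation} is a point with error greater than $\theta$. A \emph{sweep} of $W$ repeatedly reports a violation $x$ together with some $Q\in W$ that contains it, until no member of $W$ contains a violation. After each report, the caller either adds $O(1)$ functions to $I$ or removes $Q$ from $W$.

One could probe all vertices of the diagram, as in exact reconstruction~\cite{DEY86}, but quadratically many vertices may appear over time. We avoid this by working on faces of low degree.

\begin{lemma}\label{lem:sweep}
A sweep that starts with $I$ and $W$ and makes $r$ reports needs only $O(|I|+|W|+r)$ probes.
\end{lemma}

\begin{proof}
First probe the vertices of all members of $W$, and report violations among them until none is left. Initially every face of the diagram is \emph{unfinished}, as is the face of each newly added function. We declare a face finished only when its intersection with $\bigcup W$ contains no violation. This remains true afterwards, since the face and $W$ only shrink.

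By planarity, some unfinished face $F$ shares an edge with at most five other unfinished faces. On each of these edges, probe the first and the last point that belongs to $\bigcup W$. If one of these points is a violation, report it and choose $F$ afresh.

Otherwise, by convexity, no point of $\bigcup W$ on these edges is a violation. The same holds on the edges that $F$ shares with finished faces. For $Q\in W$, every vertex of $F\cap Q$ is a vertex of $Q$ or lies on an edge that $F$ shares with another face. So $F\cap Q$ contains no violation, and we declare $F$ finished.

Each step uses at most ten probes and either makes a report or finishes a face. Only $|I|+O(r)$ functions ever have a face.
\end{proof}

If the caller always removes $Q$, the sweep identifies the members of $W$ that contain a violation, with $O(|I|+|W|)$ probes. We call this \emph{marking} $W$.

\paragraph{Exponential grids.}
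Let $\Delta$ be an $E$-flat triangle, where $E\ge\eps$, and put $\bar E=\min\{E,1\}$. The \emph{chart} at the corner $v_3$ consists of the points $sv_1+tv_2+v_3$ with $(s,t)\in[0,1]^2$. The three charts tile $\Delta$, and the coordinates $(s,t)$ preserve lines and convexity. In a chart, define
$$
G=w-(1+s+t),\qquad \Phi=\ln(1+G).
$$
By~\eqref{eq:flat}, $0\le\Phi\le3E$.

For a constant $\gamma\in(0,1]$, take numbers $0=a_0<a_1<\dots<a_N=1$ with $a_1\le\gamma\eps4^{-b}$ and $a_{i+1}=(1+\gamma)a_i$ for $i\ge1$, where $N=O(L)$. The \emph{$\gamma$-grid} has the \emph{tiles} $[a_{i-1},a_i]\times[a_{j-1},a_j]$. Their upper right corners are the \emph{grid points}.

\begin{lemma}\label{lem:grid}
Let $x,y$ be points of a chart.

(a) If $x\le y$ in both coordinates, then $\Phi(x)\le\Phi(y)$, and $h_y$ covers $x$ within $\Phi(y)-\Phi(x)$.

(b) If $x$ and $y$ lie in a common tile, then $|\Phi(x)-\Phi(y)|\le5\gamma\bar E$, and $h_y$ covers $x$ within $10\gamma\bar E$.
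\end{lemma}

\begin{proof}
The function $H=h_y-(1+s+t)$ is affine in $(s,t)$. Its three coefficients are the numbers $h_y(v_i)-1\in[0,4^b]$. Moreover $H\ge G$ and $H(y)=G(y)$, and the error of $h_y$ at $x$ is at most $\ln(1+H(x))-\Phi(x)$. In case (a) we have $G(x)\le H(x)\le G(y)$, which gives both claims.

In case (b), each coordinate of $x$ is at most $1+\gamma$ times that of $y$, plus $a_1$. Hence $H(x)\le(1+\gamma)G(y)+2\gamma\eps$. Since $G/(1+G)\le\min\{1,\Phi\}\le3\bar E$, we get
$$
\Phi(x)\le\ln(1+H(x))\le\Phi(y)+5\gamma\bar E .
$$
By symmetry $\Phi(y)\le\Phi(x)+5\gamma\bar E$, and the claims follow.
\end{proof}

\paragraph{Segments.}
The next lemma is an oracle version of the edge case of~\cite{APY10}.

\begin{lemma}\label{lem:edge}
Let $E\ge\eps$ and $E=O(\tau)$. With $O(\log L)$ probes, we can split an $E$-flat segment into $O(1)$ subsegments and find for each a function that covers it within $\tau$.
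\end{lemma}

\begin{proof}
Regard the segment as a degenerate triangle. It is the union of the sides $t=0$ of two charts. Choose a constant $\gamma$ with $5\gamma\bar E\le\tau/2$. For every multiple $\theta$ of $\tau/2$ in $[0,3E+\tau/2]$, use binary search to find the last $a_i$ with $\Phi(a_i,0)\le\theta$. Split the segment at these points. By Lemma~\ref{lem:grid}(b), either $a_i=1$ or $\Phi(a_i,0)>\theta-\tau/2$. So $\Phi$ increases by at most $\tau$ along each subsegment, and Lemma~\ref{lem:grid}(a) applies to the probe at its right end.
\end{proof}

For a segment that need not be flat, we use a different search.

\begin{lemma}\label{lem:line}
Given a segment $\sigma$ and a point $x\in\sigma$, with $O(\log L)$ probes we can find at most two functions that together have error at most $4\eps$ on $c\cap\sigma$, for every reference cell $c$ containing $x$.
\end{lemma}

\begin{proof}
We find one function for each endpoint $z\ne x$ of $\sigma$. Scale so that $w(x)=w(z)=1$, and let $y_\rho=x+\rho z$. Call $\rho$ \emph{good} if $h_{y_\rho}(x)\le e^{2\eps}$. Let $M$ be the least power of two that is at least $4^b/\eps$. The value $\rho=1/M$ is good, because
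$$
h_{y_\rho}(x)\le w(y_\rho)\le h_x(y_\rho)\le1+\eps .
$$
Symmetrically, $h_{y_M}(z)\le1+\eps$. So if $M$ is good, then $h_{y_M}$ covers all of $xz$ within $2\eps$. Otherwise, binary search over the powers of two finds a good $\rho$ such that $2\rho$ is not good. We return $h=h_{y_\rho}$, which covers $xy_\rho$ within $2\eps$.

Let $c\cap xz=xu$, with $w(u)=1$, and suppose that $u$ lies beyond $y_\rho$. Write $y_\rho=\alpha x+\beta u$. Since $\beta u=(1-\alpha)x+\rho z$, we have $\alpha\le1$ and $\beta\ge1-\alpha$. Now $y_{2\rho}=(2\alpha-1)x+2\beta u$. If $2\alpha-1\ge2\beta$, then~\eqref{eq:deep} would make $2\rho$ good. Hence $2\alpha-2\beta<1\le\alpha+\beta$, which gives $\beta>(\alpha+\beta)/4$. By~\eqref{eq:deep}, $h(u)\le e^{4\eps}$.
\end{proof}

To \emph{clean} a family of segments with threshold $\theta\ge4\eps$, we sweep it and answer each report by adding the functions of Lemma~\ref{lem:line} to $I$. Each report costs $O(\log L)$ further probes. By (Z2), the reports can be charged as follows.
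\begin{itemize}
\item[(C)] There is at most one report for each pair $(c,\sigma)$ such that $\sigma$ meets $c\cap Z_c(\theta-\eps)$ when the cleaning starts, and there are no other reports.
\end{itemize}

This already handles $d=2$. Repeat one objective to obtain an instance with $d=3$ and the same $\kappa$. The original weight vectors form a side of $D$. Start with one probe and clean this side with threshold $4\eps$. The resulting $O(\kappa)$ functions divide the side into $O(\kappa)$ segments that are $4\eps$-flat. Apply Lemma~\ref{lem:edge} with $\tau=\eps$ to each. The total number of probes is $O(\kappa\log L)$.

\paragraph{Searching the grids.}
Suppose that $D$ is triangulated into $O(\kappa)$ triangles that are $E$-flat, and that $I$ has error at most $\theta$ on all interior edges, where $\theta\ge4\eps$. We refine this subdivision in rounds. Each round first increases $\theta$ by $\eps$, and ends with error at most $\theta$ on all interior edges.

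In the first round, we cut every triangle into its three charts and clean the cuts with threshold $\theta$. Each chart carries the grid with $\gamma=1$. In every later round, we mark the regions created in the previous round, using threshold $\theta$. A marked region that is a single tile is set aside. Every other marked region is a rectangle of tiles. We cut it along a middle vertical and a middle horizontal grid line, where these exist, and clean all the cuts with threshold $\theta$. The process ends after $O(\log L)$ rounds.

Finally, we sweep the tiles that were set aside, with threshold $\theta+\eps+K\sqrt{\eps\bar E}$ for a large constant $K$. For each reported point $x$ we add $h_x$ to $I$.

\begin{lemma}\label{lem:zoom}
In terms of the initial $I$ and $\theta$, this procedure uses $O((|I|+\kappa\log L)\log L)$ probes and ends with error $\theta+O(\eps\log L+\sqrt{\eps\bar E})$ everywhere.
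\end{lemma}

\begin{proof}
The error bound is immediate. At the start of a round, after the increase of $\theta$, each $Z_c(\theta-\eps)$ meets at most one region by (Z3). So the round marks $O(\kappa)$ regions by (Z2), and its cleaning makes $O(\kappa)$ reports by (C). The rounds therefore add $O(\kappa\log L)$ functions in total, and Lemma~\ref{lem:sweep} bounds their cost.

It remains to show that the final sweep reports $O(1)$ points of each reference cell $c$. By (Z2) and (Z3), these points lie in a single tile $Q$. Divide $c\cap Q$ into at most five triangles, and consider one of them. Let $\zeta=\sqrt{\eps/\bar E}$. Classify its points $\sum_i\mu_iv_i$, where $\sum_i\mu_i=1$, by the set $S=\{i:\mu_i>\zeta\}$.

Let $y$ be a reported point of class $S$. For $i\in S$, we have $h_y(v_i)-1=O(\eps/\zeta)$ by~\eqref{eq:deep}. For all $i$, we have $h_y(v_i)-1=O(\bar E)$ by Lemma~\ref{lem:grid}(b). So every point $x$ of class $S$ satisfies
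$$
h_y(x)-1=O(\eps/\zeta+\zeta\bar E)=O\bigl(\sqrt{\eps\bar E}\bigr),
$$
while $w(x)\ge1$. If $K$ is large enough, no further point of this class is reported.
\end{proof}

\paragraph{Cleaning a triangulation.}
To apply Lemma~\ref{lem:zoom} we need a triangulation whose edges have small error. The reference cells may cross a given triangulation quadratically many times, so we first construct one with few crossings. We use the exponentially distributed shifts of Miller, Peng, and Xu~\cite{MPX13}.

\begin{lemma}\label{lem:shift}
Suppose that $I$ has error at most $E$ everywhere, where $\eps\le E=O(1/L)$. Without probing, we can construct a random triangulation of $D$ into $O(\kappa)$ triangles that are $O(EL)$-flat, such that the expected number of intersecting pairs of a triangle and a reference cell is $O(\kappa L^3)$.
\end{lemma}

\begin{proof}
Take $J$ from Lemma~\ref{lem:center}(b), and let $\Lambda=\ln(2|J|)$. Choosing one solution in each nonempty box of a geometric grid shows that $\kappa=O((b/\eps)^3)$, so $\Lambda=O(L)$. Draw independent exponential variables $\xi_h$ of mean $1$ for $h\in J$. Repeat the draw until all of them are at most $\Lambda$. Each draw succeeds with probability at least $1/2$. Form the diagram of the functions $e^{-E\xi_h}h$. On the face of $h$ we have $h\le e^{E\Lambda}U_J$, so this face is $(7E+E\Lambda)$-flat.

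Parametrize a side $uv$ of a reference cell as $(1-t)u+tv$. Each $h$ is an affine function of $t\in[0,1]$ with values in $[1,4^b]$. On its own face, $h$ is at most $1+A$, where $A=e^{\eps+7E+E\Lambda}-1=O(EL)$. If $h(t)\le1+A$, then the slope of $h$ is at most $\min\{4^b,\,A/\min(t,1-t)\}$ in absolute value.

Divide $[0,1]$ into two end intervals of length at most $E4^{-b}$ and $O(L^2)$ further intervals, each of length at most $E/A$ times its distance from $\{0,1\}$. Fix an interval and a point $t_0$ in it. Call $h$ \emph{relevant} if $h\le1+A$ somewhere in the interval. Relevance does not depend on the shifts, and for relevant $h$ the function $\ln h$ varies by at most $E$ on the interval.

If the face of $h$ meets the interval, then $h$ is relevant and $E^{-1}\ln h(t_0)-\xi_h$ is within $2$ of its minimum over the relevant functions. For an unconditioned draw, $\Pr[\xi_h\ge z-2]\le e^2\Pr[\xi_h\ge z]$ for all $z$. So $h$ is within $2$ of the minimum with probability at most $e^2$ times the probability that it attains the minimum. Summing over $h$, and allowing a factor $2$ for the conditioning, we find that at most $2e^2$ faces meet the interval in expectation. Thus $O(L^2)$ faces meet the side in expectation.

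Triangulate each face by repeatedly cutting off alternate vertices, as in the hierarchy of Dobkin and Kirkpatrick~\cite{DK85}. There are $O(L)$ stages, and a line meets $O(1)$ triangles from each stage. Hence each side meets $O(L^3)$ triangles in expectation. The pairs in which the triangle lies inside the reference cell number only $O(\kappa)$.
\end{proof}

Choose a direction parallel to no edge of this triangulation and call it vertical. Split each triangle into two \emph{halves} by the vertical segment through its middle vertex. Let $\Sigma_1$ be the set of these vertical segments. Let $\Sigma_2$ be the set of interior edges of the triangulation, subdivided at the endpoints of $\Sigma_1$. There are $O(1)$ segments per triangle. Reset $I$ to $J$ together with the answers to probes at all endpoints, and set $\theta=4\eps$.

We clean first $\Sigma_1$ and then $\Sigma_2$, each in random batches of growing density, like the levels of a skip list~\cite{Pug90}. Let $q=\lceil3\log_2L\rceil$. In round $r=0,\dots,q$, we increase $\theta$ by $\eps$, pick each remaining segment of the family independently with probability $p_r=2^{r-q}$, and clean the picked segments with threshold $\theta$.

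\begin{lemma}\label{lem:skeleton}
This procedure ends with error $O(\eps\log L)$ on all interior edges. In expectation, it uses $O(\kappa\log^2L)$ probes and ends with $|I|=O(\kappa\log L)$.
\end{lemma}

\begin{proof}
Fix $c$, and let $Z$ be the set $Z_c(\theta)$ at the time we start on $\Sigma_i$. Since $Z$ contains no endpoint, each segment that meets $Z$ cuts it in two. We claim that these segments can be ordered so that each separates, within $Z$, the earlier ones from the later ones.

For $\Sigma_1$, use the left-to-right order. For $\Sigma_2$, the segments cut $Z$ into parts whose adjacency graph is a tree. As $Z$ avoids $\Sigma_1$, each part lies in one half of a triangle. That half has two nonvertical sides, and $Z$ meets at most one segment on each. So the tree is a path, which proves the claim.

Let $n_r$ be the number of remaining segments that meet both $c$ and $Z_c(\theta)$ just before round $r$, and put $u_r=p_rn_r$. By (C), the conditional expectation of the number of reports charged to $c$ in this round is at most $u_r$. After the round, $Z_c(\theta)$ avoids all picked segments. So $n_{r+1}$ is at most the length of the longest run of unpicked segments among the $n_r$ ordered ones.

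A maximal run starts at the beginning of the order or just after a picked segment. The expected length of the longest run is therefore at most
$$
\sum_{j\ge1}\min\{1,(1+u_r)e^{-p_rj}\}\le\frac{1+\ln(1+u_r)}{p_r}.
$$
Hence $\mathbb E[u_{r+1}\mid u_r]\le2+2\ln(1+u_r)\le4+u_r/2$, and so $\sum_r\mathbb E[u_r]\le2\,\mathbb E[u_0]+O(q)$.

By Lemma~\ref{lem:shift}, the values $\mathbb E[u_0]$ add up to $O(\kappa)$ over all $c$. So the expected number of reports is $O(\kappa\log L)$. There are $O(\log L)$ sweeps, and the bounds follow from Lemmas~\ref{lem:sweep} and~\ref{lem:line}.
\end{proof}

Combining Lemmas~\ref{lem:zoom}--\ref{lem:skeleton}, we obtain the first module.

\begin{lemma}\label{lem:sqrt}
Given a set with error at most $E$, where $\eps\le E=O(1/L)$, we can compute a set with error $O(\sqrt{\eps EL})$ using $O(\kappa\log^2L)$ probes in expectation.
\end{lemma}

\paragraph{Confining the violations.}
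The second module reduces the error from $E$ to a target $\tau$, where $\tau\le E\le8\tau$. We call it \emph{loose} if $\tau\ge4\eps$ and \emph{tight} if $\tau=\eps$. No other case is needed. From now on, violations refer to the threshold $\tau$.

Take $J$ from Lemma~\ref{lem:center}(b) and triangulate its diagram. This gives $O(\kappa)$ triangles that are $7E$-flat. Apply Lemma~\ref{lem:edge} with target $\tau/8$ to every edge, and call the resulting $O(\kappa)$ subsegments \emph{links}. Reset $I$ to the functions that cover the links. A triangle $\Delta$ is \emph{incident} to a reference cell $c$ if $c\cap\Delta$ now contains a violation.

\begin{lemma}\label{lem:incidence}
There are $O(\kappa)$ incident pairs.
\end{lemma}

\begin{proof}
By (Z3), $Z_c(\tau/8)$ meets at most one triangle. In the loose case it contains all violations in $c$, and we are done. In the tight case, discard that triangle and choose one violation of $c$ in each other incident triangle.

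In this proof, scale all points of $c$ so that $\ell_c=1$, and use barycentric coordinates in $c$. The function
$$
\chi=\frac{w-e^{-\eps}}{1-e^{-\eps}}
$$
is concave on $c$ and takes values in $[0,1]$. If $p\le3x$ in all coordinates, then $x=p/3+2z/3$ for some $z\in c$. Therefore
\begin{equation}\label{eq:three}
p\le3x\quad\Longrightarrow\quad\chi(p)\le3\chi(x).
\end{equation}

A chosen point $x$ satisfies $1\le e^\eps w(x)<U_I(x)\le e^{\eps/8}$. Hence $U_I(x)>1$ and $\chi(x)\le1/8$. The segment between two chosen points $x,x'$ meets a link at some point $y$. By concavity $U_I(y)>1$, so $w(y)>e^{-\eps/8}$. Since $1-e^{-\eps}\ge\eps/2$, this gives $\chi(y)\ge3/4$. By~\eqref{eq:three}, neither $y\le3x$ nor $y\le3x'$ holds.

By symmetry it suffices to count the chosen points whose third coordinate is the largest, and hence at least $1/3$. Order them as $x^1,\dots,x^n$ by their first coordinate. The previous paragraph forces
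$$
x^{i+1}_1>3x^i_1\qquad\text{and}\qquad x^i_2>3x^{i+1}_2 .
$$
These points form a strictly convex chain, so a link meets at most four of the segments $x^ix^{i+1}$.

Let $2\le i\le n-2$, and let $\sigma$ be a link that meets $x^ix^{i+1}$ at $y$. Then $y$ is interior to $c$, with $y_1\le x_1^{i+1}<1/6$ and $y_2\le x_2^i<1/6$. We claim that $\sigma$ has an endpoint in the interior of $c$.

Suppose not. Then $\sigma\cap c$ is a chord $pp'$ with both ends on the boundary of $c$. Let $p$ be the end nearer to $y$, so that $p\le2y$. Let $h\in I$ be the function that covers $\sigma$. From $h(y)>1$ and $h(p')\le e^{\eps/8}$ we get $h(p)\ge2-e^{\eps/8}$. Thus $w(p)\ge2e^{-\eps/8}-1\ge1-\eps/4$, and $\chi(p)\ge1/2$.

On the other hand, $p_1,p_2<1/3$, so the coordinate of $p$ that vanishes is $p_1$ or $p_2$. If $p_1=0$, then $p\le3x^i$. If $p_2=0$, then $p\le3x^{i+1}$. In both cases~\eqref{eq:three} gives $\chi(p)\le3/8$, a contradiction.

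It follows that $n-3$ is at most four times the number of links with an endpoint interior to $c$. Each of the $O(\kappa)$ links is counted for at most two reference cells.
\end{proof}

\paragraph{Searching the layers.}
Give every chart the $\gamma$-grid, with the constant $\gamma$ so small that $\Phi$ varies by at most $\tau/2$ on each tile (Lemma~\ref{lem:grid}(b)). A \emph{layer} is a multiple $\theta$ of $\tau/2$ in $[0,21E+\tau/2]$, so there are $O(1)$ layers. A tile is \emph{low} for $\theta$ if $\Phi\le\theta$ at its grid point. Tiles to the left of or below a low tile are also low.

For every chart and layer we grow a binary tree of \emph{boxes}, which are closed rectangles of tiles. The root is the whole chart. To \emph{split} a box, take its middle column $i$ and use binary search to find the highest low tile $(i,j)$ of the box in that column. Add $h_p$ to $I$, where $p$ is the grid point of this tile. If there is no such tile, add nothing and let $j$ be the row just below the box. The children are the following two parts of the box, if nonempty:
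\begin{itemize}
\item the tiles with column less than $i$ and row greater than $j$;
\item the tiles with column greater than $i$ and row at most $j$.
\end{itemize}
Every low tile of the box either belongs to a child or lies below and to the left of $p$. The trees have depth $O(\log L)$. At any one depth, the boxes of a tree form a \emph{staircase}: they occupy disjoint ranges of columns and disjoint ranges of rows, and they descend from left to right.

We grow all trees together, one depth at a time. At each depth we \emph{prepare} the boxes, mark them in a single sweep, and split the marked ones. To prepare a box, divide it into two triangles by a diagonal. In the loose case, probe the centers of both triangles and add the answers to $I$.

In the tight case, we try to \emph{pierce} each of the two triangles $T$. Let $\ell_T$ be the linear function that equals $e^\eps w$ at the corners of $T$, and let
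$$
Z_T=\{x\in T:U_I(x)>\ell_T(x)\}.
$$
The algorithm knows this convex set. It contains every violation in $T$, because $\ell_T\le e^\eps w$ on $T$.

While $Z_T$ contains grid points, probe a centerpoint $y$ of them. This is a point of their convex hull such that every closed halfplane containing $y$ contains at least a third of them~\cite{Rad46}. If $w(y)>\ell_T(y)$, give up. Otherwise add $h_y$ to $I$. This removes the set $\{h_y\le\ell_T\}$, which contains $y$, from $Z_T$. An attempt therefore ends after $O(\log L)$ probes.

A box is \emph{pierced} if both attempts end without giving up. We do not prepare the descendants of a pierced box. A box inside a reference cell $c$ is always pierced when it is prepared, because then $w\le\ell_c\le\ell_T$ on $T$.

\begin{lemma}\label{lem:stair}
(a) A line meets $O(1)$ boxes of a staircase.

(b) A convex set that contains no grid point meets $O(1)$ boxes of a staircase.
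\end{lemma}

\begin{proof}
(a) A line that is vertical or has nonnegative slope meets at most two boxes. Any other line that meets the chart outside the origin has the form $\alpha s+\beta t=1$ with $\alpha,\beta>0$. Each of its points in the chart has $\alpha s\in[1/2,1]$ or $\beta t\in[1/2,1]$. These two conditions involve $O(1)$ columns and $O(1)$ rows, respectively.

(b) If the set meets more than a suitable constant number of boxes, then it contains points $(s_1,t_1)$, $(s,t)$, $(s_3,t_3)$ with $s,t\ge a_1$ and
$$
s_1\le s\le s_3/4,\qquad t_3\le t\le t_1/4 .
$$
Every linear function is at least as large at one of these three points as it is anywhere on $[s,2s]\times[t,2t]$. To see this, use the middle point if neither coefficient is positive, the appropriate outer point if exactly one is, and the better outer point if both are. So the set contains this rectangle, and with it a grid point.
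\end{proof}

\begin{lemma}\label{lem:refine}
The module ends with error at most $\tau$ everywhere. It uses $O(\kappa\log^2L)$ probes in the loose case and $O(\kappa\log^3L)$ probes in the tight case.
\end{lemma}

\begin{proof}
Suppose that a violation $x$ remains. Take a tile that contains $x$, and the least layer $\theta$ for which this tile is low. Then $\Phi(x)\ge\theta-\tau$. In the tree for $\theta$, every box that contains the tile was marked and split. So at some time we added $h_p$ for a point $p\ge x$ with $\Phi(p)\le\theta$. By Lemma~\ref{lem:grid}(a), $h_p$ covers $x$ within $\tau$, a contradiction.

Call a box in a triangle $\Delta$ \emph{crossed} if it meets a side of a reference cell incident to $\Delta$. By Lemmas~\ref{lem:incidence} and~\ref{lem:stair}(a), there are $O(\kappa)$ crossed boxes at each depth, and hence $O(\kappa\log L)$ in total. A marked box meets an incident reference cell. If the box is not crossed, it therefore lies inside that cell.

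In the loose case, by Lemma~\ref{lem:center}(a), a prepared box inside a reference cell has error at most $3\eps$ and is not marked. So all marked boxes are crossed. The number of boxes and the size of $I$ are both $O(\kappa\log L)$.

In the tight case, every marked box is crossed, pierced, or descended from a pierced box. So we prepare only roots and children of crossed boxes, which number $O(\kappa\log L)$. Piercing them adds $O(\kappa\log^2L)$ functions. The violations in a pierced box lie in two convex sets without grid points. By Lemma~\ref{lem:stair}(b), such a box has $O(1)$ marked descendants at each depth. So the number of boxes and the size of $I$ are both $O(\kappa\log^2L)$.

In both cases, each box costs $O(\log L)$ probes, and there are $O(\log L)$ markings. Lemma~\ref{lem:sweep} gives the stated bounds.
\end{proof}

\paragraph{Putting it together.}
The triangle $D$ is $(b\ln4)$-flat and has no interior edges. Starting from a single probe, Lemma~\ref{lem:zoom} gives a set with error $E=O(\eps\log L+\sqrt\eps)$.

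If $\eps\ge1/L^2$, then already $E=O(L\eps)$. Otherwise $E=O(1/L)$, and we apply Lemma~\ref{lem:sqrt} repeatedly. Each application replaces $E$ by $C\sqrt{\eps EL}$ for a constant $C$, and so replaces $E/(C^2L\eps)$ by its square root. This quantity is initially $2^{O(L)}$. We stop when it is at most $2$, which takes $O(\log L)$ applications.

Next, we apply the loose case of Lemma~\ref{lem:refine} with $\tau=E/2$ until $E\le8\eps$. This also takes $O(\log L)$ applications. Finally, we apply the tight case once.

All error bounds hold for every outcome of the random choices. The expected number of probes is $O(\log L)\cdot O(\kappa\log^2L)+O(\kappa\log^3L)$, and Theorem~\ref{thm:upper} follows.

\section{Lower Bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}, with $\eps$ restored to its original meaning. Repeating an objective changes neither $\kappa$ nor the information in a probe, so it suffices to treat $d=4$ and $d=2$. In each case we give a finite family of instances, with ties broken by a fixed order, on which every correct deterministic algorithm is slow on average. The bound for Las Vegas algorithms follows by averaging over their random choices.

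\subsection{Four Objectives}

As in the lower bound of~\cite{APY10}, we start from a polytope with many more facets than vertices and place a point just outside a facet. Here we use only one such point and hide it.

Identify the normalized weight vectors with the simplex $\{x,y,z\ge-1,\ x+y+z\le3\}$. A solution corresponds to an affine function on this simplex, and its objective values are the values at the four corners. Let $n$ be the largest integer below $1/(20\sqrt\eps)$. We may assume that $n$ is large. For $a\in\{0,1/n,\dots,1\}$, take the solutions $100-f_a$ and $100-g_a$, where
$$
f_a=2ax-a^2+z,\qquad g_a=2ay-a^2-z .
$$
Each instance has one more solution $100-S_{p,q}$, where $p$ and $q$ are midpoints between consecutive values of $a$, and
$$
S_{p,q}=(2px-p^2+2qy-q^2)/2 .
$$
There are $n^2$ instances. In each, $\kappa\le2n+3$ and all objective values lie in $[84,116]$.

Let $F$ be the maximum of all the functions $f_a$ and $g_a$. Given $(x,y,z)$, choose $a=p\pm1/(2n)$ on the side of $x$, and $a'=q\pm1/(2n)$ on the side of $y$. Then
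$$
F-S_{p,q}\ \ge\ \frac{f_a+g_{a'}}2-S_{p,q}\ =\ \frac{|x-p|+|y-q|}{2n}-\frac1{4n^2}.
$$
A probe can therefore return the hidden solution only if $|x-p|+|y-q|\le1/(2n)$. For a given probe, this holds in at most two instances.

At the point $(p,q,(q^2-p^2)/2)$ we have $S_{p,q}-F=1/(4n^2)>100\eps$ and $S_{p,q}\ge0$. So every $\eps$-convex Pareto set contains the hidden solution. After $r$ probes, all but $2r$ instances have produced the same answers, and no output is correct for two of them. The average number of probes is thus $\Omega(n^2)$, and the ratio is $\Omega(n)=\Omega(1/\sqrt\eps)$.

\subsection{Two Objectives}

As in~\cite{DDY16}, we force a search among many scales. Let $y=2^{-b}$, and let $N=\Theta(L/\log L)$ be the largest integer with $2^{b-1}(10N)^{-N}\ge9\eps y$. Put $s_i=2^{b-1}(10N)^{-i}$ and
$$
p_i=(1+i\eps/N,\ y+s_i),\qquad p_\infty=(1+9\eps,\ y).
$$
For $1\le j\le N$, let $Y_j=\{p_1,\dots,p_j,p_\infty\}$. Since $p_j\le(1+\eps)p_i$ for $i\le j$, we have $\kappa\le2$.

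Consider the weight vector $(1,x)$ with $x=9\eps/s_{j-1}$, so that $xy\le1$. The cost of $p_j$ is at most $1+xy+2\eps$. Every other point of $Y_j$ costs at least $1+xy+9\eps$, which is more than $1+\eps$ times as much. So the output must contain $p_j$, and it determines $j$.

A probe at $(0,1)$ returns $p_\infty$. A probe at $(1,x)$ can return $p_i$, for $2\le i\le N$, only if $p_i$ is at least as good as both $p_\infty$ and $p_{i-1}$. This requires $\eps/(10N^2)\le s_ix\le9\eps$, which holds for at most two indices $i$. Hence every probe has at most four possible answers over the whole family. A decision tree of degree four with $N$ leaves has average depth $\Omega(\log N)=\Omega(\log L)$. This proves Theorem~\ref{thm:lower}.

\subsection{Remarks}
\begin{itemize}
\item[(1)] For $d=3$, the best ratio lies between $\Omega(\log L)$ and $O(\log^3L)$. We have not determined the exponent of $\log L$.
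\item[(2)] Randomization is used only for Lemma~\ref{lem:sqrt}. We do not know whether it can be removed.
\item[(3)] Our bounds count calls to an exact oracle with real weights, and they make no claim about bit complexity. The choice of a smallest subset in Lemma~\ref{lem:center}(b) need not be made exactly. It is a hitting-set problem for halfspaces in $\R^3$, and the polynomial-time constant-factor approximation of~\cite{BG95} serves equally well.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AHV04} P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan. Approximating extent measures of points. \emph{J. ACM} 51 (2004).

\bibitem{APY10} P.~K. Agarwal, J.~M. Phillips, and H.~Yu. Stability of $\eps$-kernels. arXiv:1003.5874, 2010.

\bibitem{BM15} F.~B\"okler and P.~Mutzel. Output-sensitive algorithms for enumerating the extreme nondominated points of multiobjective combinatorial optimization problems. In \emph{Proc. ESA}, 2015.

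\bibitem{BG95} H.~Br\"onnimann and M.~T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.} 14 (1995).

\bibitem{DDY16} C.~Daskalakis, I.~Diakonikolas, and M.~Yannakakis. How good is the Chord algorithm? \emph{SIAM J. Comput.} 45 (2016). Preliminary version in \emph{Proc. SODA}, 2010.

\bibitem{DY08} I.~Diakonikolas and M.~Yannakakis. Succinct approximate convex Pareto curves. In \emph{Proc. SODA}, 2008.

\bibitem{DEY86} D.~P. Dobkin, H.~Edelsbrunner, and C.~K. Yap. Probing convex polytopes. In \emph{Proc. STOC}, 1986.

\bibitem{DK85} D.~P. Dobkin and D.~G. Kirkpatrick. A linear algorithm for determining the separation of convex polyhedra. \emph{J. Algorithms} 6 (1985).

\bibitem{HRT} S.~Helfrich, S.~Ruzika, and C.~Thielen. Efficiently constructing convex approximation sets in multiobjective optimization problems. \emph{INFORMS J. Comput.}, 2024.

\bibitem{MPX13} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{Proc. SPAA}, 2013.

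\bibitem{Pug90} W.~Pugh. Skip lists: a probabilistic alternative to balanced trees. \emph{Commun. ACM} 33 (1990).

\bibitem{Rad46} R.~Rado. A theorem on general measure. \emph{J. London Math. Soc.} 21 (1946).

\bibitem{Rot92} G.~Rote. The convergence rate of the sandwich algorithm for approximating convex functions. \emph{Computing} 48 (1992).

\end{thebibliography}

\end{document}
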